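\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Thm.}
\newtheorem{lemma}[theorem]{Lem.}
\newtheorem{definition}{Def.}
\newtheorem{fact}{Fact}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\AX}{\mathsf{AX}}
\newcommand{\ax}[1]{\textsf{#1}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\0}{\underline{0}}
\newcommand{\1}{\underline{1}}
\renewcommand{\epsilon}{\varepsilon}

\title{A Short Completeness Proof across the Causal Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ibeling and Icard gave finitary axiom systems for polynomial reasoning about
observational, interventional, and counterfactual probabilities, and proved
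them sound and complete over both measurable and computable structural causal
models. We give a shorter proof of this theorem, for the same axioms and at all
three levels. A maximal consistent set is read as a probability assignment with
values in an ordered field, the assignment is written as a finite mixture of
deterministic models, and the weights are moved to the real algebraic numbers.
The proof uses no normal forms, no Positivstellensatz, and no earlier result
about causal models. Its one substantial outside ingredient is the classical
transfer principle for ordered fields.
\end{abstract}

\section{Introduction and Summary}

A gardener may ask how often watered seedlings survive, how many would survive
if she watered them all, or whether one that died dry would have lived had she
watered it. Her questions belong to the three levels of the \emph{causal
hierarchy}: association, intervention, and counterfactuals. Ibeling and Icard
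\cite{II20} attach a language $\Ll_i$ of polynomial inequalities to each level.
Their main theorem says that an explicit finitary system $\AX_i$ proves exactly
the valid formulas of $\Ll_i$.

This article gives a simpler proof of that theorem (Thm.~\ref{thm:main}). The
original argument is carried out largely inside the calculi. It derives normal
forms, one for the third level and another for the second. It obtains a
certificate of infeasibility from the Positivstellensatz and reproduces that
certificate as a formal derivation. To build models it invokes a completeness
theorem for deterministic conditionals \cite{II19} and a characterization of
interventional distributions \cite{TKP06}. Finally it uses Tarski's theorem to
make the probabilities algebraic.

We keep only the last of these tools. The arithmetical axioms are just those of
an ordered integral domain, so a maximal consistent set already assigns
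probabilities in some ordered field (Lem.~\ref{lem:field}). From then on no
formal derivations are needed. We show that the assignment is a mixture of
deterministic models with a common causal order (Lem.~\ref{lem:mix}). At the
second level, where the mixture cannot be read off from the language, we build
it one variable at a time by conditioning. A single application of transfer
then gives a model that is both real-valued and computable.

\subsection{Relation to Previous Work}

The languages, the axioms, and the theorem are those of \cite{II20}. So is the
plan at the third level: weight complete descriptions of deterministic models,
and use the recursiveness axiom to order the variables. A later completeness
proof for a variant of the first level \cite{IIMM23} again goes through the
Positivstellensatz. Systems with infinitary rules for related languages appear
in \cite{Perovic08,BV23,IIM24}.

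Ordered fields have a long history in probability logic. Fagin, Halpern, and
Megiddo \cite{FHM90} adopt the axioms of real closed fields in a language with
quantifiers over numbers. Bacchus \cite{Bacchus90} proves completeness for
field-valued probabilities, and \cite{HPV17} combines a Lindenbaum construction
with extensions of the real field. We apply this familiar method to the
quantifier-free systems of \cite{II20}.

Our finite deterministic models are the response functions of Balke and Pearl
\cite{BP94}, and Lem.~\ref{lem:table} is a form of marginalization for
structural models (cf.\ \cite{Halpern00,BFPM21}). The inclusion--exclusion
inequalities are due to Tian, Kang, and Pearl \cite{TKP06}; see also
\cite{KT06}. Over the reals, the second-level case of Lem.~\ref{lem:mix} is in
substance their characterization theorem. We prove it directly, by gluing
distributions along a tree in the manner of Vorob'ev \cite{Vorobev62}. We have
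not compared this step with their proof and claim no priority for it.

\section{Structural Models}

Fix a set $\mathbf{V}$ of endogenous variables, possibly infinite, each with a
finite nonempty range $\Val(V)$. For a set $\W$ of variables, $\Val(\W)$ is the
set of its instantiations. Given $\w\in\Val(\W)$ and $S\subseteq\W$, write
$\w_S$ and $\w_{-S}$ for the restrictions of $\w$ to $S$ and to
$\W\setminus S$.

\begin{definition}[Model]
A \emph{recursive structural causal model} $\mathfrak{M}=(\mathcal{F},P)$
consists of a probability measure $P$ on exogenous instantiations $\uu$ and of
functions $f_V(\mathbf{v},\uu)\in\Val(V)$, one for each $V\in\mathbf{V}$. For
some well-order $\prec$ of $\mathbf{V}$, each $f_V$ must depend on
$\mathbf{v}\in\Val(\mathbf{V})$ only through the variables $\prec V$.
\end{definition}

An \emph{intervention} $\alpha$ is a finite partial instantiation of
$\mathbf{V}$. It replaces $f_V$ by the constant $\alpha(V)$ for each
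$V\in\mathrm{dom}(\alpha)$. With $\uu$ fixed, induction along $\prec$ shows that
the resulting equations have exactly one solution $s_\alpha\in\Val(\mathbf{V})$.
The same induction gives:

\begin{fact}\label{fact:local}
If $\alpha$ and $\alpha'$ have the same restriction to the variables $\prec X$,
then so do $s_\alpha$ and $s_{\alpha'}$.
\end{fact}

Let $\mathcal{M}$ be the class of recursive models that are \emph{measurable},
so that each event $s_\alpha(V)=v$ has a probability. Let $\mathcal{M}^*$ be its
\emph{computable} subclass. Here the signature is effectively presented, $\uu$
is a sequence of independent fair bits, and one machine computes all the
$f_V$.\footnote{As usual for computable random variables \cite{AFR19}, the
machine may diverge on a null set of $\uu$. This reading is implicit in
\cite{II20}, which allows any computable probability space, and the theorem
requires it. If the machine always halted, then by compactness each $f_V$ would
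depend on finitely many coordinates. By induction along $\prec$, all
probabilities would be dyadic. For a binary $X$, the statement that $X=1$ has
probability $1/3$ would then be satisfiable in $\mathcal{M}$ but not in
$\mathcal{M}^*$.}

\subsection{Tables}

\begin{definition}[Table]
A \emph{table} on a finite $\W\subseteq\mathbf{V}$ is a deterministic recursive
model with variables $\W$. That is, it is a family $g$ of functions
$g_X:\Val(\W)\to\Val(X)$, for $X\in\W$, that \emph{respects} some linear order
of $\W$: each $g_X$ depends only on the coordinates before $X$. We write
\[
A(g,\w)=\{X\in\W : g_X(\w)=\w(X)\}
\]
for the set of variables whose equations hold at $\w$.
\end{definition}

There are finitely many tables on $\W$, and they account for everything that
can be seen on $\W$.

\begin{lemma}\label{lem:table}
For every recursive $\mathcal{F}$, every $\uu$, and every finite $\W$, there is
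a table $g^{\uu}$ on $\W$ whose solution under any intervention $\alpha$ within
$\W$ is the restriction of $s_\alpha$ to $\W$.
\end{lemma}

\begin{proof}
Put $g^{\uu}_X(\w)=f_X(s_{\w},\uu)$. By Fact~\ref{fact:local} this is a table
respecting $\prec$. Given $\alpha$, let $\w$ be the restriction of $s_\alpha$ to
$\W$. Then $s_\alpha$ also solves the equations under the intervention $\w$, so
$s_\alpha=s_{\w}$. Hence $\w(X)=f_X(s_\alpha,\uu)=g^{\uu}_X(\w)$ for all
$X\in\W\setminus\mathrm{dom}(\alpha)$. Since $\w$ extends $\alpha$, it is the
solution of $g^{\uu}$ under $\alpha$.
\end{proof}

\section{Probabilistic Conditionals}

\subsection{Syntax}

There are three base languages. $\Ll_1^{\mathrm{base}}$ contains the Boolean
combinations $\beta$ of atoms $V=v$. $\Ll_2^{\mathrm{base}}$ contains the
conditionals $[\alpha]\beta$, where $\alpha$ is a conjunction of atoms naming an
intervention (so it gives no variable two values). $\Ll_3^{\mathrm{base}}$
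contains the Boolean combinations of conditionals. We identify $\beta$ with
$[\top]\beta$, and a finite instantiation with the conjunction of its atoms, the
empty conjunction being $\top$. A formula is \emph{over} $\W$ if all its
variables lie in $\W$.

Terms of $\Ll_i$ are built by $+$, $\cdot$, and unary $-$ from the expressions
$\Pp(\epsilon)$ with $\epsilon\in\Ll_i^{\mathrm{base}}$. Formulas of $\Ll_i$ are
Boolean combinations of inequalities $t_1\geqslant t_2$. We write $\0$ for
$\Pp(\bot)$, $\1$ for $\Pp(\top)$, and $t_1\equiv t_2$ for
$t_1\geqslant t_2\wedge t_2\geqslant t_1$.

\subsection{Semantics}

We set $\mathcal{F},\uu\models[\alpha]\beta$ when $s_\alpha$ satisfies $\beta$,
and treat the connectives classically. A base formula is \emph{valid}, written
$\models\epsilon$, if it holds for all recursive $\mathcal{F}$ and all $\uu$. In
a model, $\Pp(\epsilon)$ denotes $P\{\uu:\mathcal{F},\uu\models\epsilon\}$, and
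formulas of $\Ll_i$ are evaluated by real arithmetic.

Base formulas over $\W$ can also be evaluated in tables on $\W$. By
Lem.~\ref{lem:table}, such a formula holds at $\mathcal{F},\uu$ iff it holds in
$g^{\uu}$. In particular it is valid if it holds in every table. By the
definition of a solution,
\begin{equation}\label{eq:agree}
g\models[\w_{-S}]\w \quad\text{iff}\quad S\subseteq A(g,\w).
\end{equation}

\section{Axiomatizations}

We recall the systems of \cite{II20}. In each $\AX_i$, base formulas range over
$\Ll_i^{\mathrm{base}}$ and terms over those of $\Ll_i$.

\subsection{$\AX_3$}

The only rule is modus ponens. The axioms are the Boolean tautologies and:
\begin{align*}
&\ax{NonNeg}. && \Pp(\epsilon)\geqslant\0\\
&\ax{Add}. && \Pp(\epsilon\wedge\zeta)+\Pp(\epsilon\wedge\neg\zeta)\equiv\Pp(\epsilon)\\
&\ax{Dist}. && \Pp(\epsilon)\equiv\Pp(\zeta)\quad\text{whenever }\models\epsilon\leftrightarrow\zeta\\
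&\ax{ProbRec}. && \textstyle\bigwedge_{j<n}\Pp(\eta_j)\not\equiv\0\;\rightarrow\;\Pp(\eta_n)\equiv\0.
\end{align*}
In \ax{ProbRec}, there are variables $X_1,\dots,X_n$ with $X_1\neq X_n$, we put
$X_{n+1}=X_1$, and $\eta_j$ is an \emph{influence formula} from $X_j$ to
$X_{j+1}$. An influence formula from $X$ to $Y$ is one of the form
\[
[\alpha\wedge X=x]\,(Y=y)\;\wedge\;[\alpha\wedge X=x']\,\neg(Y=y),\qquad x\neq x'.
\]
The system also has the sixteen arithmetical schemata \ax{Poly}:
\begin{align*}
&t_1\geqslant t_2\vee t_2\geqslant t_1
 && t_1\geqslant t_2\wedge t_2\geqslant t_3\rightarrow t_1\geqslant t_3\\
&t_1+t_2\equiv t_2+t_1 && (t_1+t_2)+t_3\equiv t_1+(t_2+t_3)\\
&t_1\cdot t_2\equiv t_2\cdot t_1 && (t_1\cdot t_2)\cdot t_3\equiv t_1\cdot(t_2\cdot t_3)\\
&t+\0\equiv t && t_1\cdot(t_2+t_3)\equiv t_1\cdot t_2+t_1\cdot t_3\\
&t+(-t)\equiv\0 && t_1\cdot t_2\equiv\0\rightarrow t_1\equiv\0\vee t_2\equiv\0\\
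&t\cdot\1\equiv t && t_1\geqslant t_2\rightarrow t_1+t_3\geqslant t_2+t_3\\
&t\cdot\0\equiv\0 && t_1\geqslant t_2\wedge t_3\geqslant\0\rightarrow t_1\cdot t_3\geqslant t_2\cdot t_3\\
&\neg(\0\equiv\1) && t_1\geqslant t_2\wedge\0\geqslant t_3\rightarrow t_2\cdot t_3\geqslant t_1\cdot t_3.
\end{align*}

\subsection{$\AX_2$}

In place of \ax{Add} and \ax{ProbRec}, the system $\AX_2$ has the following, for
every finite $\W$ and every $\w\in\Val(\W)$:
\begin{align*}
&\ax{Add2}. && \Pp([\alpha](\beta\wedge\gamma))+\Pp([\alpha](\beta\wedge\neg\gamma))\equiv\Pp([\alpha]\beta)\\
&\ax{ProbRec2}. && \bigvee_{\prec\text{ orders }\W}\ \bigwedge_{\mathbf{x},\mathbf{y},\mathbf{z}}
   \Pp([\mathbf{x}]\mathbf{y})\equiv\Pp([\mathbf{x}\wedge\mathbf{z}]\mathbf{y})\\
&\ax{IncExc}. && \bigwedge_{T\subseteq\W}\ \sum_{T\subseteq S\subseteq\W}(-1)^{|S\setminus T|}\,
   \Pp([\w_{-S}]\w)\geqslant\0.
\end{align*}
In \ax{ProbRec2}, $\mathbf{x},\mathbf{y},\mathbf{z}$ instantiate sets
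$\mathbf{X},\mathbf{Y},\mathbf{Z}\subseteq\W$ such that
$\mathbf{X}\cap\mathbf{Y}=\varnothing$ and every member of $\mathbf{Y}$ precedes
every member of $\mathbf{Z}$.

\subsection{$\AX_1$}

This is $\AX_3$ without \ax{ProbRec}, restricted to $\Ll_1$.

\subsection{Completeness Theorem}

\begin{theorem}[Ibeling and Icard]\label{thm:main}
For $i=1,2,3$ and $\varphi\in\Ll_i$, the following are equivalent: $\AX_i$
proves $\varphi$; $\varphi$ is true throughout $\mathcal{M}$; $\varphi$ is true
throughout $\mathcal{M}^*$.
\end{theorem}

As $\mathcal{M}^*\subseteq\mathcal{M}$, it suffices to prove soundness for
$\mathcal{M}$ and to find a model in $\mathcal{M}^*$ for every consistent
formula. We use one classical result.

\begin{theorem}[Transfer]\label{thm:transfer}
If a Boolean combination of inequalities between integer polynomials has a
solution in some ordered field, then it has a solution in the real algebraic
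numbers.
\end{theorem}

Indeed, every ordered field lies in a real closed one \cite{AS27}, and all real
closed fields satisfy the same first-order sentences \cite{Tarski51}. The real
algebraic numbers form such a field.

\subsubsection*{Soundness}

Only the three causal schemata need comment. Let $\mathfrak{M}\in\mathcal{M}$
have order $\prec$. By Fact~\ref{fact:local}, an influence formula from $X$ to
$Y$ can hold at some $\uu$ only if $X\preceq Y$. A failure of \ax{ProbRec} would
thus give $X_1\preceq\dots\preceq X_n\preceq X_1$ with $X_1\neq X_n$, which is
impossible. Fact~\ref{fact:local}, applied to the least member of $\mathbf{Z}$,
also verifies the disjunct of \ax{ProbRec2} belonging to $\prec$. Finally, by
\eqref{eq:agree}, $\Pp([\w_{-S}]\w)$ is the probability that
$S\subseteq A(g^{\uu},\w)$. By inclusion--exclusion, the sum in \ax{IncExc} is
the probability that $A(g^{\uu},\w)=T$, and so is nonnegative.

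\subsubsection*{The field of terms}

Let $\varphi$ be $\AX_i$-consistent. Extend it to a maximal consistent set
$\Gamma\subseteq\Ll_i$, and let $\W$ be the finite set of its variables.

\begin{lemma}\label{lem:field}
There are an ordered field $K$ and a map $p:\Ll_i^{\mathrm{base}}\to K$, with
$p(\bot)=0$ and $p(\top)=1$, such that reading each $\Pp(\epsilon)$ as
$p(\epsilon)$ makes exactly the members of $\Gamma$ true.
\end{lemma}

\begin{proof}
By the first row of \ax{Poly}, the relation ``$t_1\geqslant t_2$ belongs to
$\Gamma$'' is a total preorder on terms. Let $R$ be the ordered set of its
equivalence classes. Addition and multiplication are well defined on $R$, by
commutativity and the last three schemata of the right column; for
multiplication, distinguish the cases $t_3\geqslant\0$ and $\0\geqslant t_3$.
Now \ax{Poly} says that $R$ is an ordered integral domain in which the class of
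$-t$ is the negative of the class of $t$. Let $K$ be its ordered field of
fractions and $p(\epsilon)$ the class of $\Pp(\epsilon)$. Each term evaluates to
its own class, so the claim holds for inequalities. It extends to Boolean
combinations because $\Gamma$ is maximal consistent.
\end{proof}

So $p$ satisfies $\varphi$ and every axiom. It is nonnegative and gives
equivalent formulas the same value. It is also \emph{additive}: if $\epsilon$ is
equivalent to the disjunction of pairwise incompatible
$\delta_1,\dots,\delta_r$, then $p(\epsilon)=\sum_j p(\delta_j)$. To see this,
split off one $\delta_j$ at a time using \ax{Add} and \ax{Dist}. For $i=2$ the
same argument, with \ax{Add2}, applies to the consequents under a fixed
antecedent.

A \emph{distribution} on a finite set will mean a family of nonnegative weights
in $K$ with sum $1$. Finite products and conditioning work as they do over the
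reals. The causal content of the theorem is the following lemma.

\begin{lemma}\label{lem:mix}
There is a distribution $\mu$ on the tables on $\W$ such that the tables of
positive weight respect a common order, and
\begin{equation}\label{eq:mix}
p(\epsilon)=\mu\{g: g\models\epsilon\}\qquad
\text{for all }\epsilon\in\Ll_i^{\mathrm{base}}\text{ over }\W.
\end{equation}
\end{lemma}

\subsubsection*{Proof of Lem.~\ref{lem:mix} for $\AX_3$, $\AX_1$}

For $\AX_1$, give weight $p(\w)$ to the constant table with value $\w$.
Additivity yields \eqref{eq:mix}, and constant tables respect every order.

For $\AX_3$, describe a table $g$ by the formula
\[
\delta_g=\bigwedge_{X\in\W}\ \bigwedge_{\w\in\Val(\W)}[\w_{-\{X\}}]\,\big(X=g_X(\w)\big).
\]
No function in a table depends on its own variable, so $\delta_g$ holds in $g$
and in no other table. By Lem.~\ref{lem:table}, the $\delta_g$ are pairwise
incompatible, and each $\epsilon$ over $\W$ is equivalent to
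$\bigvee_{g\models\epsilon}\delta_g$. By additivity, $\mu(g)=p(\delta_g)$ is a
distribution satisfying \eqref{eq:mix}.

Draw an edge $X\to Y$ if $g_Y(\w)\neq g_Y(\w')$ for some $g$ with $\mu(g)>0$ and
some $\w,\w'$ differing only at $X$. Then $X\neq Y$, and $g$ satisfies the
influence formula from $X$ to $Y$ with $\alpha=\w_{-\{X,Y\}}$, $x=\w(X)$,
$x'=\w'(X)$, and $y=g_Y(\w)$. By \eqref{eq:mix}, $p$ is positive on that
formula. So \ax{ProbRec} rules out cycles, and we may order $\W$ so that all
edges point forward. If $\mu(g)>0$, then $g_Y$ is unaffected by changing any one
coordinate that does not precede $Y$, and hence by changing any number of them.
Thus $g$ respects the order. \qed

\subsubsection*{Proof of Lem.~\ref{lem:mix} for $\AX_2$}

Choose an order $X_1\prec\dots\prec X_n$ of $\W$ whose disjunct of \ax{ProbRec2}
is true under $p$, and let $\W_k=\{X_1,\dots,X_k\}$. For $\w\in\Val(\W_k)$ and
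$S,T\subseteq\W_k$, put
\[
q(\w,S)=p([\w_{-S}]\w),\qquad
m(\w,T)=\sum_{T\subseteq S\subseteq\W_k}(-1)^{|S\setminus T|}\,q(\w,S).
\]
Then $m(\w,T)\geq0$ by \ax{IncExc}, and $q(\w,S)=\sum_{T\supseteq S}m(\w,T)$ by
M\"obius inversion. We construct, by induction on $k$, a distribution $\mu_k$ on
the tables on $\W_k$ respecting $\prec$ such that
\begin{equation}\label{eq:inv}
\mu_k\{g: S\subseteq A(g,\w)\}=q(\w,S)\qquad\text{for all }\w\text{ and }S.
\end{equation}
By inclusion--exclusion, \eqref{eq:inv} implies
$\mu_k\{g:A(g,\w)=T\}=m(\w,T)$. For $k=0$, give the empty table weight $1$.

Suppose $\mu_k$ is given, and let $X=X_{k+1}$. Write $\w c$ for the extension of
$\w\in\Val(\W_k)$ by $X=c$, and $S^+$ for $S\cup\{X\}$. For $S\subseteq\W_k$ we
have
\begin{equation}\label{eq:two}
q(\w c,S)=q(\w,S)\qquad\text{and}\qquad\sum_c q(\w c,S^+)=q(\w,S).
\end{equation}
By \ax{Dist}, the first equation says
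$p([\w_{-S}\wedge X=c]\w_S)=p([\w_{-S}]\w_S)$, which is a conjunct of the chosen
disjunct of \ax{ProbRec2}. The second is additivity under the antecedent
$\w_{-S}$. Taking alternating sums of the second gives
\begin{equation}\label{eq:split}
\sum_c m(\w c,T^+)=m(\w,T).
\end{equation}

Draw $g$ from $\mu_k$. Then draw a function $h:\Val(\W_k)\to\Val(X)$ by choosing
its values independently, with
\[
h(\w)=c\quad\text{with probability}\quad\frac{m(\w c,T^+)}{m(\w,T)},
\qquad\text{where }T=A(g,\w).
\]
The denominator is at least $\mu_k(g)>0$, and by \eqref{eq:split} these
probabilities sum to $1$. Let $g'$ be $g$ with $h$ added as the function for
$X$, and let $\mu_{k+1}$ be the distribution of $g'$. For all $\w$, $c$, and
$T\subseteq\W_k$,
\[
\mu_{k+1}\{A(g,\w)=T\text{ and }h(\w)=c\}=m(\w c,T^+).
\]
(If $m(\w,T)=0$, both sides vanish, the right side by \eqref{eq:split}.)

Every subset of $\W_{k+1}$ is $S$ or $S^+$ for some $S\subseteq\W_k$, so there
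are two cases of \eqref{eq:inv} to check.
\begin{itemize}
\item $S\subseteq A(g',\w c)$ iff $S\subseteq A(g,\w)$. This has probability
$q(\w,S)$, which equals $q(\w c,S)$ by \eqref{eq:two}.
\item $S^+\subseteq A(g',\w c)$ iff $S\subseteq A(g,\w)$ and $h(\w)=c$. This has
probability $\sum_{T\supseteq S}m(\w c,T^+)=q(\w c,S^+)$.
\end{itemize}
This completes the induction.

Take $\mu=\mu_n$, and consider $[\alpha]\w$ with $\alpha$ over $\W$ and
$\w\in\Val(\W)$. If $\w$ extends $\alpha$, then $\alpha$ names some $\w_{-S}$,
and \eqref{eq:mix} follows from \eqref{eq:agree} and \eqref{eq:inv}. Otherwise
$[\alpha]\w$ is unsatisfiable and both sides of \eqref{eq:mix} are $0$. Summing
over the $\w$ that satisfy $\beta$ gives \eqref{eq:mix} for every
$[\alpha]\beta$ over $\W$. \qed

\subsubsection*{The model}

Let $G$ be the set of tables of positive weight in Lem.~\ref{lem:mix}, and take
an unknown $z_g$ for each $g\in G$. Replace each $\Pp(\epsilon)$ in $\varphi$ by
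$\sum_{g\models\epsilon}z_g$, and conjoin $\sum_g z_g=1$ and $z_g>0$ for all
$g$. The result has the solution $\mu$ in $K$. By Thm.~\ref{thm:transfer} it has
a real algebraic solution $(z_g)$.

Partition $[0,1]$ into intervals of lengths $z_g$. For a sequence $\uu$ of fair
bits, let $g(\uu)$ be the table whose interval contains the number with binary
expansion $\uu$. Put $f_X(\mathbf{v},\uu)=g(\uu)_X(\mathbf{v}_{\W})$ for
$X\in\W$, and let every other $f_V$ be a constant, the first value of $V$.

This model is recursive under any well-order that begins with the common order
of $G$. It is measurable, since every solution is determined by $g(\uu)$. It is
computable, since the finitely many endpoints are algebraic, so successive
approximation finds $g(\uu)$ unless $\uu$ denotes an endpoint, which has
probability $0$. Finally, a base formula $\epsilon$ over $\W$ holds at $\uu$ iff
$g(\uu)\models\epsilon$, and this has probability
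$\sum_{g\models\epsilon}z_g$. So the model lies in $\mathcal{M}^*$ and satisfies
$\varphi$, which proves Thm.~\ref{thm:main}. \qed

\section{Conclusion}

The proof divides the work among the axioms. \ax{Poly} supplies an ordered
field, and the probability axioms make $p$ additive. The recursiveness axioms
supply a causal order, and \ax{IncExc} says that the weights used to draw each
new function are nonnegative.

Some form of transfer is unavoidable, because completeness of $\AX_1$ over
infinitely many binary variables already implies transfer to $\mathbb{R}$.
Suppose $\psi(z_1,\dots,z_r)$ has a solution in an ordered field. Write
$z_j=(a_j-b_j)/d$, where $d=1/(1+\sum_j|z_j|)$ and $a_j,b_j$ are the positive
and negative parts of $dz_j$. The numbers $a_j,b_j,d$ are nonnegative and sum to
$1$, so they are field-valued probabilities of $2r+1$ exclusive events. Clearing
denominators in $\psi$ and conjoining $d>0$ gives a formula of $\Ll_1$. It is
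consistent, as $\AX_1$ is sound for field-valued probabilities, and any model of
it yields a real solution of $\psi$.

\subsection{Future Work}

Our argument shows that valid formulas have derivations without displaying
them, whereas the certificates of \cite{II20} indicate their shape. It would be
interesting to know how long derivations must be, and in particular whether
$\AX_3$ proves some validities of $\Ll_2$ much more briefly than $\AX_2$ does.

\end{document}
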